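\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\asso}{\operatorname{Asso}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized associahedra via the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

S.~Stella proved that the $g$-vectors of a finite type cluster algebra with
acyclic initial seed span a complete unimodular fan, that this fan is normal to
a generalized associahedron, and that it determines the coefficient-free
exchange relations.

We give a short proof of these results, uniform in the root system and in the
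Coxeter element. The fan and the polytope both come from one piecewise-linear
recursion, whose solution is convex because of the Laurent phenomenon.

\section{Introduction}

The cluster complex of a finite type cluster algebra was realized as a complete
simplicial fan by Fomin and Zelevinsky \cite{y-system,ca2}, and as the normal
fan of a polytope by Chapoton, Fomin, and Zelevinsky \cite{cfz}. These
constructions start from a bipartite seed. A general acyclic seed corresponds to
a Coxeter element $c$ of the Weyl group. For such a seed Yang and Zelevinsky
\cite{yz} labeled the cluster variables by a set $\Pi(c)$ of weights, their
$g$-vectors, and described the clusters through a compatibility degree on
$\Pi(c)$. Our purpose is to reprove the following result of Stella; the notation
is explained in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{stella}}]\label{thm:main}
Let $\mathcal A$ be a cluster algebra of finite type whose initial exchange
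matrix is the acyclic matrix $B(c)$.
\begin{enumerate}
\item Each maximal compatible subset of $\Pi(c)$ is a $\ZZ$-basis of the weight
lattice $P$.
\item The cones spanned by the compatible subsets of $\Pi(c)$ form a complete
simplicial fan $\mathcal F_c$ that realizes the cluster complex of $\mathcal A$.
The cluster monomials correspond bijectively to the points of $P$.
\item There is a simple polytope with normal fan $\mathcal F_c$.
\item If $\mathcal A$ is coefficient-free, each of its exchange relations has
the form $x_\lambda x_\mu=x_{\lambda+\mu}+x_{\lambda\uplus_c\mu}$, where
$\lambda\uplus_c\mu$ is computed explicitly from $\lambda$ and $\mu$.
\end{enumerate}
\end{theorem}

The precise forms of the four parts are Theorems \ref{thm:basis},
\ref{thm:fan}, \ref{thm:polytope}, and \ref{thm:exchange}. They include all the
explicit polytopes of \cite{stella}.

The proof in \cite{stella} combines induction on the rank with changes of the
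Coxeter element, and ends by invoking the bipartite case from
\cite{y-system,cfz,ca2}. Other proofs of polytopality rest on Cambrian fans
\cite{rs,hlt}, on subword complexes \cite{ps}, on sign-coherence and the duality
between $c$- and $g$-vectors \cite{hps}, or on representation theory
\cite{bm,pppp}. The closest to ours is that of Bazier-Matte, Chapelier-Laget,
Douville, Mousavand, Thomas, and Y{\i}ld{\i}r{\i}m \cite{bm}. Extending a
construction from \cite{abhy}, they obtain the simply-laced associahedra from
deformed mesh relations by means of quiver representations. They then show that
the Minkowski sum of the Newton polytopes of the $F$-polynomials is such an
associahedron, as conjectured in \cite{bs}. Arkani-Hamed, He, and Lam \cite{ahl}
reach the remaining types by folding; see also \cite{fei,jls}.

In these papers the fan is known beforehand and is used to study the Newton
polytopes. We go in the opposite direction. The cluster expansion of a vector
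$v$ is governed by a recursion \eqref{eq:H} that defines numbers $H_k(v)$. This
recursion is the tropical form of a sequence of mutations, so the Laurent
phenomenon makes each function $H_k$ convex. Convexity is then used twice. It
forces the last functions $H_k$ to be linear, which gives the completeness of
the fan. It also shows that every positive combination of the other $H_k$ is the
support function of an associahedron. There is no induction on the rank, no
change of Coxeter element, no folding, and no appeal to the bipartite case.

All the statements about $\Pi(c)$, $\mathcal F_c$, and the polytope are deduced
from the Laurent phenomenon and from two facts about the $c$-orbits of the
fundamental weights. To translate them into statements about $\mathcal A$, and
to prove part (4), we use the description of $\mathcal A$ in \cite{yz}. That
description is presupposed by Theorem~\ref{thm:main}, here as in \cite{stella},
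and we do not reprove it. Nor do we discuss the comparison with Cambrian fans
that forms the second part of \cite{stella}.

Section~\ref{sec:prelim} lists the results we quote and states those we prove.
In Section~\ref{sec:sequence} we arrange $\Pi(c)$ in a sequence and compute the
compatibility degree. Section~\ref{sec:convexity} introduces the functions $H_k$
and proves their convexity. The proofs of the main results are in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Fix a Cartan matrix $(a_{ij})_{i,j\in I}$ of finite type, possibly decomposable,
with Weyl group $W$, simple roots $\alpha_i$, and fundamental weights
$\omega_i$, so that $\alpha_j=\sum_ia_{ij}\omega_i$. Let $P$ be the weight
lattice and give $V=P\otimes\RR$ a $W$-invariant scalar product. Coroots are
elements of $V^*$, with $\pair{\alpha^\vee}{v}=2(\alpha,v)/(\alpha,\alpha)$. We
write $[v:\alpha_i]=2(v,\omega_i)/(\alpha_i,\alpha_i)$ for the coefficient of
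$\alpha_i$ in $v$, and $[t]_+=\max\{t,0\}$.

Number $I=\{1,\dots,n\}$ so that the given Coxeter element is $c=s_1\cdots s_n$.
The matrix $B(c)$ has zero diagonal, and its $(i,j)$ entry is $-a_{ij}$ for
$i<j$ and $a_{ij}$ for $i>j$. Define $i^*$ by $\omega_{i^*}=-w_0\omega_i$, where
$w_0$ is the longest element of $W$. The two facts about root systems that we
need are Propositions 1.3 and 1.6 of \cite{yz}.
\begin{itemize}
\item[(R1)] For each $i$ there is an integer $h(i)\ge1$ such that, in the
dominance order,
$\omega_i>c\omega_i>\dots>c^{h(i)}\omega_i=-\omega_{i^*}$.
\item[(R2)] If $i<j$ and $a_{ij}\ne0$, then $h(i)-h(j)\in\{0,1\}$.
\end{itemize}
Put $\Pi(c)=\{c^m\omega_i: i\in I,\ 0\le m\le h(i)\}$. Let $\tau$ be the
permutation of $\Pi(c)$ that sends each $-\omega_i$ to $\omega_i$ and acts as
$c$ on the other weights. The \emph{compatibility degree}
\cite[Proposition 5.1]{yz} is the unique $\tau$-invariant function on
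$\Pi(c)\times\Pi(c)$ with
\begin{equation}\label{eq:initial}
(\omega_i\|\lambda)=\big[(c^{-1}-1)\lambda:\alpha_i\big]_+ .
\end{equation}
A subset of $\Pi(c)$ is \emph{compatible} if this function vanishes on all pairs
of its elements. A maximal compatible subset is a \emph{$c$-cluster}. A
\emph{cluster expansion} of $v\in V$ is an expression
$v=\sum_{\lambda\in\Pi(c)}z_\lambda\lambda$ with real $z_\lambda\ge0$ whose
\emph{support} $\{\lambda:z_\lambda>0\}$ is compatible.

\begin{proposition}\label{prop:expansion}
Every $v\in V$ has exactly one cluster expansion. Its coefficients depend
continuously on $v$, and they are integers when $v\in P$.
\end{proposition}

\begin{theorem}\label{thm:basis}
Every $c$-cluster is a $\ZZ$-basis of $P$.
\end{theorem}

\begin{theorem}\label{thm:fan}
The cones spanned by the compatible sets form a complete simplicial fan
$\mathcal F_c$ in $V$.
\end{theorem}

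Any function $F:\Pi(c)\to\RR$ thus extends to a function on $V$, also called
$F$, that is linear on each cone of $\mathcal F_c$. Set
\[
\asso_c^F=\{\varphi\in V^*:\ \varphi(\lambda)\le F(\lambda)
\text{ for all }\lambda\in\Pi(c)\}.
\]

\begin{theorem}\label{thm:polytope}
Suppose that, for all $j\in I$ and $0\le m<h(j)$,
\begin{equation}\label{eq:positive}
F(c^m\omega_j)+F(c^{m+1}\omega_j)+\sum_{i<j}a_{ij}F(c^{m+1}\omega_i)
+\sum_{i>j}a_{ij}F(c^m\omega_i)>0,
\end{equation}
where terms with $a_{ij}=0$ are omitted. Then $\asso_c^F$ is a simple
$n$-dimensional polytope with support function $F$ and normal fan
$\mathcal F_c$. In particular this holds for $F(c^m\omega_i)=f(i)$ whenever
$f:I\to\RR$ satisfies $\sum_ia_{ij}f(i)>0$ for all $j$.
\end{theorem}

\begin{remark}
Such functions $f$ exist: take $f(i)=(a,\omega_i)$ with $a$ strictly dominant.
The last assertion is the polytopality theorem of \cite{stella}, without its
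additional hypothesis $f(i)=f(i^*)$. The inequalities \eqref{eq:positive} are
the deformed mesh relations of \cite{abhy,bm}; see also \cite{pppp,jls}.
\end{remark}

We turn to cluster algebras, with the terminology of \cite{ca4}. The
\emph{Laurent phenomenon} \cite[Theorem 3.1]{ca1} says, in geometric type, that
every cluster variable is a Laurent polynomial in the initial cluster variables
and the frozen variables. Let $\mathcal A_\bullet(c)$ be the cluster algebra
with initial matrix $B(c)$ and principal coefficients $y_1,\dots,y_n$. Setting
all $y_i=1$ gives the coefficient-free algebra $\mathcal A_0(c)$. The following
description of these algebras is used only to interpret the results above and to
prove Theorem~\ref{thm:exchange}.
\begin{itemize}
\item[(A1)] The cluster variables $x_\lambda$ are indexed by $\lambda\in\Pi(c)$,
and the clusters are indexed by the $c$-clusters
\cite[Theorem 1.4 and Section 5]{yz}. The cluster complex is the same for any
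choice of coefficients \cite[Theorem 1.13]{ca2}.
\item[(A2)] In $\mathcal A_\bullet(c)$ the variable $x_\lambda$ has $g$-vector
$\lambda$ and its $F$-polynomial has constant term $1$
\cite[Theorem 1.10 and Corollary 1.13]{yz}. By \cite[Corollary 6.3]{ca4},
setting all $y_i=0$ therefore turns $x_\lambda$ into
$\prod_ix_{\omega_i}^{\pair{\alpha_i^\vee}{\lambda}}$.
\item[(A3)] In $\mathcal A_0(c)$, for $j\in I$ and $-1\le m<h(j)$, we have
\cite[Theorem 1.5]{yz}
\[
x_{\tau^m\omega_j}\,x_{\tau^{m+1}\omega_j}
=1+\prod_{i<j}x_{\tau^{m+1}\omega_i}^{-a_{ij}}
\prod_{i>j}x_{\tau^m\omega_i}^{-a_{ij}}.
\]
\end{itemize}
By (A1), the fan $\mathcal F_c$ realizes the cluster complex. Also, the families
of exponents of cluster monomials are exactly the families of coefficients of
integral cluster expansions. Proposition~\ref{prop:expansion} therefore gives
the bijection in Theorem~\ref{thm:main}(2): if $v\in P$ has cluster expansion
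$\sum z_\lambda\lambda$, put $x_v=\prod x_\lambda^{z_\lambda}$. We also extend
$\tau$ to $P$ by $\tau v=\sum z_\lambda\tau\lambda$.

\begin{theorem}\label{thm:exchange}
Suppose that a mutation in $\mathcal A_0(c)$ exchanges $x_\lambda$ and $x_\mu$.
Then $(\lambda\|\mu)=(\mu\|\lambda)=1$. The set
\begin{equation}\label{eq:orbit}
\{\tau^m(\tau^{-m}\lambda+\tau^{-m}\mu):m\in\ZZ\}
\end{equation}
consists of $\lambda+\mu$ and exactly one other vector $\lambda\uplus_c\mu$,
unless $\{\lambda,\mu\}=\{\pm\omega_j\}$ for an isolated node $j$ of the Dynkin
diagram. In that case the set is $\{0\}$ and we put $\lambda\uplus_c\mu=0$. In
all cases the exchange relation is
\[
x_\lambda x_\mu=x_{\lambda+\mu}+x_{\lambda\uplus_c\mu}.
\]
\end{theorem}

\section{The sequence $(\lambda_k)$}\label{sec:sequence}

From now on the indices of $\alpha_k$, $\omega_k$, and $a_{kl}$ are integers
read modulo $n$. For $k=i+mn$ with $i\in I$ and $m\in\ZZ$, put
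\[
\lambda_k=c^m\omega_i,\qquad \gamma_k=\lambda_k-\lambda_{k+n}.
\]
If $u=c^ms_1\cdots s_{i-1}$, then $\lambda_l=u\omega_l$ for $k\le l<k+n$ and
$\lambda_{k+n}=us_i\omega_i$. Hence $\gamma_k=u\alpha_k$ is a root, and
\begin{gather}
\pair{\gamma_k^\vee}{\lambda_l}=\delta_{kl}\quad(k\le l<k+n),\qquad
\pair{\gamma_k^\vee}{\lambda_{k+n}}=-1,\label{eq:window}\\
\lambda_k+\lambda_{k+n}+\sum_{k<l<k+n}a_{lk}\lambda_l=0.\label{eq:mesh}
\end{gather}
Since $c$ preserves the scalar product, we also have, for all $k$ and $l$,
\begin{equation}\label{eq:serre}
(\gamma_k,\lambda_l)=-(\gamma_{l-n},\lambda_k).
\end{equation}
For a sequence $f=(f_k)$ of numbers or vectors write
\[
(Lf)_k=f_k+f_{k-n}+\sum_{k-n<l<k}a_{kl}f_l .
\]
Apply $1-c$ to \eqref{eq:mesh} and use
$a_{lk}(\alpha_l,\alpha_l)=a_{kl}(\alpha_k,\alpha_k)$ to pass to coroots. This
gives
\begin{equation}\label{eq:comesh}
L\gamma^\vee=0.
\end{equation}

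Let $K=\{i+mn:i\in I,\ 0\le m\le h(i)\}$, so that $k\mapsto\lambda_k$ is a
bijection $K\to\Pi(c)$. Call the $n$ indices $i+h(i)n$ \emph{final}, and let
$K^\circ$ be the set of the other elements of $K$. By (R1), the root $\gamma_k$
is positive for $k\in K^\circ$. If $k$ is final, then $\lambda_k=-\omega_i$ and
$\gamma_k=-\gamma_i$ for some $i\in I$. The roots $\gamma_1,\dots,\gamma_n$ are
unitriangular combinations of the simple roots, so the coroots $\gamma_k^\vee$
with $k$ final form a basis of $V^*$. Finally, (R2) gives
\begin{equation}\label{eq:closed}
k\in K,\quad l\ge1,\quad k-n\le l<k,\quad a_{kl}\ne0
\quad\Longrightarrow\quad l\in K.
\end{equation}
Thus, for $k\in K$, the expression $(Lf)_k$ involves only terms $f_l$ with
$l\in K$ or $l\le0$.

For $k\in\ZZ$ and $l\in K$ define
\[
e_k(l)=\begin{cases}\pair{\gamma_k^\vee}{\lambda_l}&\text{if }k\ge l,\\
0&\text{if }k<l.\end{cases}
\]
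By \eqref{eq:window}, the first formula is in fact valid for all $k>l-n$.
Together with \eqref{eq:comesh}, this shows that
\begin{equation}\label{eq:green}
(Le(l))_k=\delta_{kl}.
\end{equation}

\begin{lemma}\label{lem:signs}
Let $k,l\in K$. Then $e_k(l)=[\pair{\gamma_k^\vee}{\lambda_l}]_+$ if
$k\in K^\circ$, and $e_k(l)=\pair{\gamma_k^\vee}{\lambda_l}$ if $k$ is final.
\end{lemma}

\begin{proof}
Suppose that $k\in K^\circ$ and $k\ge l=j+mn$ with $j\in I$. Then
$k-mn\in K^\circ$, so
$\pair{\gamma_k^\vee}{\lambda_l}=\pair{\gamma_{k-mn}^\vee}{\omega_j}\ge0$.

Next suppose that $k<l$. We claim that $\pair{\gamma_k^\vee}{\lambda_l}\le0$.
For $l<k+n$ this is \eqref{eq:window}. Otherwise $k\le l-n\in K^\circ$, and the
claim follows from \eqref{eq:serre} and the previous paragraph. If moreover $k$
is final, then $\gamma_k=-\gamma_i$ with $i\le n<l$. The claim applies to both
$k$ and $i$, so $\pair{\gamma_k^\vee}{\lambda_l}=0$.
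\end{proof}

\begin{lemma}\label{lem:degree}
For $k,l\in K$ we have
\begin{equation}\label{eq:degree}
(\lambda_k\|\lambda_l)=e_k(l)+e_{k-n}(l)-\pair{\gamma_k^\vee}{\lambda_l}=
\begin{cases}
-\pair{\gamma_k^\vee}{\lambda_l}&\text{if }k<l,\\
0&\text{if }k=l,\\
\pair{\gamma_{k-n}^\vee}{\lambda_l}&\text{if }k>l.
\end{cases}
\end{equation}
This number is nonnegative, and it vanishes exactly when
$(\lambda_l\|\lambda_k)$ does.
\end{lemma}

\begin{proof}
The last two expressions in \eqref{eq:degree} agree by \eqref{eq:window}; call
their value $E(k,l)$. By \eqref{eq:serre},
\begin{equation}\label{eq:symmetric}
(\gamma_k,\gamma_k)E(k,l)=(\gamma_l,\gamma_l)E(l,k).
\end{equation}
It remains to check that $E$ satisfies \eqref{eq:initial} and is
$\tau$-invariant; nonnegativity then follows.

Let $i\in I$ and note that $(c^{-1}-1)\lambda_l=\gamma_{l-n}$. If $l\le n$, then
$E(i,l)=0$ and $\gamma_{l-n}=c^{-1}\omega_l-\omega_l$ is a negative root. If
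$l>n$, then $\gamma_{l-n}$ is positive and $E(i,l)=[\gamma_{l-n}:\alpha_i]$ by
\eqref{eq:serre}. This proves \eqref{eq:initial}.

If $k,l\in K^\circ$, then $\tau$ adds $n$ to both indices, which does not change
$E$. Since $\tau$ preserves the lengths in \eqref{eq:symmetric}, we may
otherwise assume that $k$ is final, say $\lambda_k=-\omega_i$. By
Lemma~\ref{lem:signs} and \eqref{eq:serre},
\[
E(k,l)=e_{k-n}(l)=[\pair{\gamma_{k-n}^\vee}{\lambda_l}]_+
=[\gamma_l:\alpha_i]_+ .
\]
For $l\in K^\circ$ this equals $E(i,l+n)$. For $l$ final it is $0$, which is the
value of $E$ on any two indices in $I$.
\end{proof}

\begin{remark}
In simply-laced type the numbers $e_k(l)$ for $k\in K^\circ$ are dimensions of
Hom spaces between quiver representations. In that language \eqref{eq:green} is
the Auslander--Reiten computation in \cite[Lemma 1]{bm}, and \eqref{eq:degree}
corresponds to the description of compatibility by Ext groups in \cite{mrz}.
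\end{remark}

\section{A convexity result}\label{sec:convexity}

Define continuous functions $H_k:V\to\RR$ by $H_k=0$ for $k\le0$ and
\begin{equation}\label{eq:H}
H_k(v)+H_{k-n}(v)=\max\Big\{-\sum_{k-n<l<k}a_{kl}H_l(v),\
\pair{\gamma_k^\vee}{v}\Big\}\qquad(k\ge1).
\end{equation}
Because of the subtraction of $H_{k-n}$, it is not apparent that they are
convex. To see that they are, write $y^\beta=\prod_iy_i^{\pair{\beta}{\omega_i}}$
for $\beta$ in the coroot lattice. Define rational functions of
$y_1,\dots,y_n$ by $X_k=1$ for $k\le0$ and
\begin{equation}\label{eq:X}
X_kX_{k-n}=\prod_{k-n<l<k}X_l^{-a_{kl}}+y^{\gamma_k^\vee}\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:laurent}
Each $X_k$ is a Laurent polynomial.
\end{lemma}

\begin{proof}
We show that $X_k$ is a specialized cluster variable, up to a monomial factor.
Start from the exchange matrix $-B(c)^T$ with principal coefficients and mutate
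in the directions $1,\dots,n,1,\dots,n,\dots$. Just before the $k$-th mutation,
the off-diagonal entries in row and column $k$ are $b_{kj}=-a_{jk}\ge0$ and
$b_{jk}=a_{kj}\le0$. On the exchange matrix the mutation therefore only changes
the signs of these entries.

Let $\eta_k$ be the coefficient part of column $k$ at that moment, read in the
basis of simple coroots. The mutation negates it and adds $-a_{jk}[\eta_k]_+$ to
the coefficient part of each other column $j$, where $[\,\cdot\,]_+$ is taken
coordinatewise. For $1\le k\le n$ we get
$\eta_k=\alpha_k^\vee-\sum_{0<l<k}a_{kl}[\eta_l]_+$. The positive coroots
$\gamma_k^\vee=s_1\cdots s_{k-1}\alpha_k^\vee$ satisfy the same recursion, by
telescoping, so $\eta_k=\gamma_k^\vee$ in this range. For $k>n$ we get
$\eta_k=-\eta_{k-n}-\sum_{k-n<l<k}a_{kl}[\eta_l]_+$, that is,
\begin{equation}\label{eq:eta}
(L[\eta]_+)_k=[-\eta_k]_++[-\eta_{k-n}]_+ .
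\end{equation}

Let $Z_k$ be the cluster variable created by the $k$-th mutation, with the
initial cluster variables set equal to $1$, and let $Z_k=1$ for $k\le0$. By the
Laurent phenomenon $Z_k$ is a Laurent polynomial in the $y_i$. The exchange
relations read
\[
Z_kZ_{k-n}=y^{[-\eta_k]_+}\prod_{k-n<l<k}Z_l^{-a_{kl}}+y^{[\eta_k]_+}.
\]
Define $r_k$ by $r_k=0$ for $k\le0$ and $(Lr)_k=-[-\eta_k]_+$ for $k\ge1$. Then
the Laurent polynomials $y^{r_k}Z_k$ satisfy \eqref{eq:X} with $\gamma_k^\vee$
replaced by $q_k=[\eta_k]_++r_k+r_{k-n}$. For $1\le k\le n$ we have $r_k=0$ and
$q_k=\gamma_k^\vee$. For $k>n$ we have $(Lq)_k=0$ by \eqref{eq:eta}. So
$q_k=\gamma_k^\vee$ for all $k\ge1$ by \eqref{eq:comesh}, and $X_k=y^{r_k}Z_k$.
\end{proof}

\begin{proposition}\label{prop:convex}
The function $H_k$ is the support function of the Newton polytope
$N_k\subset V^*$ of $X_k$. In particular it is convex and positively
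homogeneous.
\end{proposition}

\begin{proof}
Fix $v$ and substitute $y^\beta=t^{\pair{\beta}{v}}$ with $t>1$. Comparing
\eqref{eq:X} with \eqref{eq:H}, we see by induction that $X_k$ is positive and
that $\log X_k/\log t\to H_k(v)$ as $t\to\infty$. If the exponents $\beta$
occurring in $X_k$ take distinct values on $v$, this limit is the largest of
those values. Such $v$ are dense, and both functions are continuous.
\end{proof}

\begin{remark}
For $k\in K^\circ$, equation \eqref{eq:X} is the recursion for $F$-polynomials
given by \cite[Theorem 1.5]{yz} for the dual root system, and $H_k$ is a
tropical $F$-polynomial in the sense of \cite{fei}. The functions $(LH)_k$ used
below are, up to conventions, the tropicalizations of the $u$-variables of
\cite{ahl}. Similar recursions are studied in \cite{guo,cgl} under the name of
tropical friezes, by means of cluster categories and Fock--Goncharov duality.
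\end{remark}

\begin{example}
In type $A_2$ we have $K=\{1,\dots,5\}$, the final indices are $4$ and $5$, and
the weights $\lambda_k$ are
$\omega_1,\ \omega_2,\ \omega_2-\omega_1,\ -\omega_1,\ -\omega_2$. The Laurent
polynomials $X_1,\dots,X_5$ are
\[
1+y_1,\qquad 1+y_1+y_1y_2,\qquad 1+y_2,\qquad y_1^{-1},\qquad y_1^{-1}y_2^{-1}.
\]
For $v=2\omega_2-\omega_1$ we find $H(v)=(0,1,2,1,-1)$ and
$LH(v)=(0,1,1,0,0)$. These are the coefficients of the cluster expansion
$v=\lambda_2+\lambda_3$. The sum $N_1+N_2+N_3$ of two segments and a triangle is
a pentagon.
\end{example}

\section{Proof of the main results}\label{sec:proofs}

Put $m_k(v)=(LH(v))_k$. The recursion \eqref{eq:H} can be rewritten as
\begin{equation}\label{eq:min}
\min\big\{m_k(v),\ H_k(v)+H_{k-n}(v)-\pair{\gamma_k^\vee}{v}\big\}=0 .
\end{equation}
We shall prove that the cluster expansion of $v$ is
$\sum_{k\in K}m_k(v)\lambda_k$.

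\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Given real numbers $(z_l)_{l\in K}$, put $w=\sum_lz_l\lambda_l$ and
$f_k=\sum_lz_le_k(l)$. Then $f_k=0$ for $k\le0$. By \eqref{eq:green} and
\eqref{eq:degree}, for $k\in K$,
\begin{equation}\label{eq:key}
(Lf)_k=z_k,\qquad
f_k+f_{k-n}-\pair{\gamma_k^\vee}{w}=\sum_{l\in K}z_l\,(\lambda_k\|\lambda_l).
\end{equation}

\emph{Uniqueness.} Suppose that $\sum_lz_l\lambda_l$ is a cluster expansion of
$w$. Both right-hand sides in \eqref{eq:key} are nonnegative, and the second
vanishes whenever the first does not. So $f$ satisfies the recursion
\eqref{eq:min} for $w$ at every $k\in K$. In view of \eqref{eq:closed}, it
follows that $f_k=H_k(w)$ and $z_k=m_k(w)$ for all $k\in K$.

\emph{Existence.} The previous paragraph, applied to $w=\lambda_l$, gives
$H_k(\lambda_l)=e_k(l)$ for $k,l\in K$. Let $k$ be final. By
Lemma~\ref{lem:signs} the function $S=H_k-\gamma_k^\vee$ vanishes on $\Pi(c)$,
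and in particular on all the weights $\pm\omega_i$. It is convex and positively
homogeneous by Proposition~\ref{prop:convex}, so $S\le0$ everywhere. Since
$0=S(0)\le S(v)+S(-v)$, we conclude that
\begin{equation}\label{eq:final}
H_k=\gamma_k^\vee\qquad\text{for every final }k.
\end{equation}

Now take any $v\in V$, and form $w$ and $f$ from the numbers $z_l=m_l(v)$, which
are nonnegative by \eqref{eq:min}. The sequences $f$ and $H(v)$ vanish for
$k\le0$, and $Lf=LH(v)$ on $K$. Hence $f=H(v)$ on $K$. For final $k$,
Lemma~\ref{lem:signs} and \eqref{eq:final} give
\[
\pair{\gamma_k^\vee}{w}=f_k=H_k(v)=\pair{\gamma_k^\vee}{v}.
\]
These coroots form a basis, so $w=v$. By \eqref{eq:min} and \eqref{eq:key},
$z_k>0$ now implies $\sum_lz_l(\lambda_k\|\lambda_l)=0$. The support is
therefore compatible.

Finally, \eqref{eq:H} shows that each $m_k$ is continuous and takes integer
values on~$P$.
\end{proof}

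\begin{proof}[Proof of Theorems \ref{thm:basis} and \ref{thm:fan}]
A linear relation among the elements of a compatible set would give, after
separating positive and negative coefficients, two cluster expansions of one
vector. So compatible sets are linearly independent. The cone spanned by a
compatible set $C$ consists of the vectors whose cluster expansion is supported
in $C$. Hence these cones cover $V$, and the cones of $C$ and $C'$ meet in the
cone of $C\cap C'$. This proves Theorem~\ref{thm:fan}.

Let $C$ be a $c$-cluster, let $\rho$ be the sum of its elements, and let
$v\in P$. The $m_k$ are continuous and positively homogeneous, so for a large
integer $N$ the support of $N\rho+v$ contains $C$. By maximality it equals $C$.
Thus $N\rho+v$, and with it $v$, is an integer combination of the elements of
$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
For $k\in K^\circ$ put
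$p_k=F(\lambda_k)+F(\lambda_{k+n})+\sum_{k<l<k+n}a_{lk}F(\lambda_l)$. By
\eqref{eq:closed} only weights of $\Pi(c)$ occur here, and the hypothesis
\eqref{eq:positive} says that $p_k>0$. When $F(c^m\omega_i)=f(i)$, we have
$p_k=\sum_ia_{ik}f(i)$. Collecting the coefficient of each $H_k$, we find
\[
F=\sum_{k\in K}F(\lambda_k)\,(LH)_k=\sum_{k\in K^\circ}p_kH_k+\psi ,
\]
where $\psi$ is a combination of the $H_k$ with $k$ final, and so is linear by
\eqref{eq:final}. Therefore $F$ is the support function of the polytope
\[
Q=\psi+\sum_{k\in K^\circ}p_kN_k .
\]
As $F$ is linear on the cones of $\mathcal F_c$, the inequality $\varphi\le F$
need only be checked on $\Pi(c)$. That is, $Q=\asso_c^F$.

Let $D$ be the normal cone of $Q$ at a vertex, that is, a maximal domain of
linearity of $F$. A positive combination of convex functions is linear on $D$
only if each of them is. So all the $H_k$ with $k\in K$, and hence all the $m_k$
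with $k\in K$, are linear on $D$. Since $m_k\ge0$, if $m_k$ vanishes at an
interior point of $D$ then it vanishes on all of $D$. Thus $D$ lies in the cone
of $\mathcal F_c$ spanned by the support of an interior point. Since $F$ is
linear on that cone, the two cones are equal. The cones $D$ cover $V$, so the
normal fan of $Q$ is $\mathcal F_c$. This fan is simplicial, so $Q$ is simple
and $n$-dimensional.
\end{proof}

It remains to treat the exchange relations. We use the well-known fact that
$\tau$ comes from an automorphism of $\mathcal A_0(c)$, and we include its short
proof.

\begin{lemma}\label{lem:automorphism}
There is an automorphism $\theta$ of $\mathcal A_0(c)$ that permutes the seeds
and satisfies $\theta(x_\lambda)=x_{\tau\lambda}$ for all $\lambda\in\Pi(c)$.
\end{lemma}

\begin{proof}
Mutating the initial seed cyclically, forwards and backwards, produces cluster
variables $(\xi_k)_{k\in\ZZ}$ with $\xi_i=x_{\omega_i}$ for $i\in I$ and
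$\xi_k\xi_{k+n}=1+\prod_{k<l<k+n}\xi_l^{-a_{lk}}$. After $n$ steps the exchange
matrix is $B(c)$ again. So $\xi_i\mapsto\xi_{i+n}$ for $i\in I$ defines an
automorphism $\theta$ that permutes the seeds, and $\theta(\xi_k)=\xi_{k+n}$ for
all $k$. By (A3), we have $\xi_k=x_{\lambda_k}$ for $k\in K$ and
$\xi_{i-n}=x_{-\omega_i}$ for $i\in I$.
\end{proof}

\begin{lemma}\label{lem:between}
Let $x_{\lambda_k}x_{\lambda_l}=x_v+x_{v'}$ be an exchange relation of
$\mathcal A_0(c)$, where $k,l\in K$ and $k<l$. Then
$\lambda_k+\lambda_l\in\{v,v'\}$. Every weight $\lambda_j$ in the support of
$\lambda_k+\lambda_l$ has $k<j<l$, and
$(\lambda_k\|\lambda_l)=(\lambda_l\|\lambda_k)=1$.
\end{lemma}

\begin{proof}
In $\mathcal A_\bullet(c)$ the relation is
$x_{\lambda_k}x_{\lambda_l}=Yx_v+Y'x_{v'}$, where $Y$ and $Y'$ are monomials in
the $y_i$ with nonnegative exponents. Set all $y_i=0$. By (A2), exactly one term
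on the right survives, and its label is $\lambda_k+\lambda_l$.

It follows that the weights in the cluster expansion
$\lambda_k+\lambda_l=\sum_jz_j\lambda_j$ are common to the two clusters. They
are thus distinct from, and compatible with, $\lambda_k$ and $\lambda_l$. We
pair this expansion with various coroots, using \eqref{eq:window} and
\eqref{eq:degree}. If the smallest $j$ with $z_j>0$ were less than $k$, pairing
with $\gamma_j^\vee$ would give $z_j=0$. If the largest were greater than $l$,
pairing with $\gamma_{j-n}^\vee$ would give $z_j=0$. So $k<j<l$ throughout.
Pairing with $\gamma_k^\vee$ and with $\gamma_{l-n}^\vee$ now gives
$1-(\lambda_k\|\lambda_l)=0$ and $(\lambda_l\|\lambda_k)-1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Let the exchange relation be $x_\lambda x_\mu=x_v+x_{v'}$. The compatibility
degrees are given by Lemma~\ref{lem:between}. Applying that lemma to the image
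of the relation under $\theta^{-m}$ shows that the set \eqref{eq:orbit} is
contained in $\{v,v'\}$. If the set has two elements, it equals $\{v,v'\}$ and
the formula for the exchange relation follows. If
$\{\lambda,\mu\}=\{\pm\omega_j\}$ with $j$ isolated, the set is $\{0\}$, and
$x_\lambda x_\mu=2=x_0+x_0$ by (A3). It remains to show that the set has one
element only in this case.

Suppose that it has one element. After applying a power of $\tau$, we may assume
that $\lambda=\omega_i$. Fundamental weights are compatible with each other, so
$\mu=\lambda_l$ with $l>n$. By assumption, we have cluster expansions
\begin{equation}\label{eq:two}
\omega_i+\lambda_l=\sum_jz_j\lambda_j,\qquad
-\omega_i+\lambda_{l-n}=\sum_jz_j\,\tau^{-1}\lambda_j
\end{equation}
with the same coefficients. Write $-\omega_i=\lambda_k$ with $k$ final. Then
$l-n<k$, since otherwise $(\lambda_k\|\lambda_{l-n})=0$ by
Lemmas~\ref{lem:signs} and~\ref{lem:degree}. By Lemma~\ref{lem:between}, the
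weights in the first sum have index less than $l$, and those in the second have
index greater than $l-n$. As $\tau^{-1}\lambda_j=\lambda_{j-n}$ for $j>n$, only
indices $j\le n$ can occur in \eqref{eq:two}. For these,
$\tau^{-1}\lambda_j=-\lambda_j$.

Adding the two equations therefore gives $\lambda_{l-n}+\lambda_l=0$. Any $n$
consecutive weights $\lambda_r$ are linearly independent, so \eqref{eq:mesh}
shows that the node congruent to $l$ is isolated. Thus $\mu=-\omega_j$ with $j$
isolated. The first equation in \eqref{eq:two} now writes $\omega_i-\omega_j$ as
a nonnegative combination of fundamental weights, which forces $i=j$.
\end{proof}

\end{document}
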